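\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\ff}{\mathbf f}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf Boundary Regularity Criteria for the Steady Navier-Stokes and MHD Equations in All Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
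\maketitle

\begin{abstract}
We prove that a suitable weak solution of the steady Navier-Stokes equations in any dimension $n\ge5$ is H\"older continuous near a point of a flat no-slip boundary if the scaled $L^q$ norm of its radial component is small, where $q>\frac{n-1}2$. For $n\le7$ the endpoint is included. We also obtain a gradient criterion, a one-scale criterion without pressure, and MHD criteria that need no smallness of the magnetic field. A construction of thin jets shows that $\frac{n-1}2$ cannot be lowered, in the one-scale criterion for $n\ge6$ and in the pointwise criterion for $n\ge8$. This extends and sharpens the six-dimensional theorems of Liu-Wang \cite{LW} and the boundary criteria of Li-Wang \cite{LiW}.
\end{abstract}

\section{Introduction}

We study the steady incompressible Navier-Stokes equations in the half ball $B_1^+\subset\R^n$, $n\ge5$:
\begin{equation}\label{SNS}
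({\rm SNS})\quad\left\{\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla\pi=f,\\
&\dv u=0,
\end{aligned}\right.
\end{equation}
with the no-slip condition $u=0$ on $\Gamma=B_1\cap\{x_n=0\}$. For $n=6$, Liu and Wang \cite{LW} showed that a suitable weak solution is regular at the origin if the upper limit, as $r\to0$, of $r^{-3}\int_{B_r^+}|u|^3$ or of $r^{-2}\int_{B_r^+}|\nabla u|^2$ is small. Our aim is to find the form of this theorem in an arbitrary dimension, and to determine how much of its hypothesis is needed.

We first review earlier work. The steady counterpart of the theory of Caffarelli-Kohn-Nirenberg \cite{CKN} was developed for $n=5$ by Struwe \cite{St}, who asked about higher dimensions, and at the boundary by Kang \cite{Ka}. The case $n=6$ is due to Dong-Strain \cite{DS} in the interior, and to Dong-Gu \cite{DG} and Liu-Wang \cite{LW} at the boundary. Criteria at one scale without pressure were proved by Jia-\v Sver\'ak \cite{JS} in the interior. Boundary versions were given by Cui \cite{Cui} for $n=5$, with $u$ small in $L^q$, $q>\frac52$, and by Li-Wang \cite{LiW} for $n=6$, with $u$ small in $L^3$ or $\nabla u$ small in $L^2$. Recently Li-Yu \cite{LiYu} obtained an interior criterion for $n=5$ from the Dirichlet energy on one ball. All these results use the embedding $H^1\subset L^3$, which is lost for $n>6$.

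A second line of work rests on the maximum principle for the head pressure $\frac12|u|^2+\pi$; see Frehse-R\r u\v zi\v cka \cite{FR}, Li-Yang \cite{LY}, Wang-Yang \cite{WY} and Gui-Liu-Wang-Xie \cite{GLWX}. It reaches high dimensions, but it gives interior or whole-space results. The head pressure is not controlled on a no-slip wall, and the maximum principle is not available for MHD. We make no use of it.

Throughout, we fix $s\in(\frac n2,n)$ and write $\nu=x/|x|$.

\begin{Definition}\label{def}
The pair $(u,\pi)$ is a suitable weak solution of \eqref{SNS} in $B_1^+$ near $\Gamma$ if

(i) $u\in H^1(B_1^+)$, $\pi\in L^{\frac n{n-2}}(B_1^+)$, $f\in L^s(B_1^+)$ and $|u|^3+|u||\pi|\in L^1(B_1^+)$;

(ii) \eqref{SNS} holds in distributions and $u|_\Gamma=0$;

(iii) for every nonnegative $\phi\in C_c^\infty(B_1)$,
$$2\int_{B_1^+}|\nabla u|^2\phi\le\int_{B_1^+}\big[|u|^2\Delta\phi+(|u|^2+2\pi)u\cdot\nabla\phi+2f\cdot u\,\phi\big].$$
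\end{Definition}

The last condition in (i) gives a meaning to (iii), and is automatic for $n\le6$. The solutions of \cite{LW} belong to this class. A point of $\Gamma$ is \emph{regular} if the solution is H\"older continuous up to $\Gamma$ near it. We call a finite exponent $q$ \emph{admissible} if
$$q>\frac{n-1}2,\qquad\text{or}\qquad q=\frac{n-1}2\ \text{ and }\ n\le7.$$
Our main result is the following.

\begin{Theorem}\label{main}
Let $n\ge5$, let $q$ be admissible and put $\sigma=\frac23q$. There is $\varepsilon=\varepsilon(n,q,s)>0$ such that a suitable weak solution of \eqref{SNS} in $B_1^+$ near $\Gamma$ is regular at $0$ whenever one of the following holds:
\begin{align*}
&i)\quad\limsup_{r\to0}\,r^{q-n}\int_{B_r^+}|u\cdot\nu|^q\,dx<\varepsilon,\\
&ii)\quad\limsup_{r\to0}\,r^{2\sigma-n}\int_{B_r^+}|\nabla u|^\sigma\,dx<\varepsilon.
\end{align*}
\end{Theorem}

\begin{Remark}
The main theorem of \cite{LW} is contained in the case $n=6$, $q=3$. In that dimension it is now enough that
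$$r^{-\frac72}\int_{B_r^+}|u\cdot\nu|^{\frac52}\qquad\text{or}\qquad r^{-\frac83}\int_{B_r^+}|\nabla u|^{\frac53}$$
have small upper limit. Condition i) involves a single component of $u$. No scale-invariant bound is assumed on the other components or on the pressure. For an interior one-component criterion in the time-dependent case, under such a bound, see \cite{KRZ}.
\end{Remark}

\begin{Theorem}\label{haus}
In the setting of Theorem \ref{main}, let $\Sigma$ be the set of singular points on $\Gamma$. If $u\in L^q(B_1^+)$ and $q\le n$, then $\mathcal H^{n-q}(\Sigma)=0$. If $\nabla u\in L^\sigma(B_1^+)$ and $\sigma\le\frac n2$, then $\mathcal H^{n-2\sigma}(\Sigma)=0$.
\end{Theorem}

This follows from Theorem \ref{main}, because for $h\in L^1$ and $0\le\alpha<n$ one has $r^{-\alpha}\int_{B_r(x)}|h|\to0$ at $\mathcal H^\alpha$-almost every $x$. If all components are small, one scale suffices.

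\begin{Theorem}\label{one}
Let $n\ge5$ and $q>\frac{n-1}2$. There is $\varepsilon=\varepsilon(n,q,s)>0$ such that every suitable weak solution with
$$\|u\|_{L^q(B_1^+)}+\|f\|_{L^s(B_1^+)}\le\varepsilon$$
is H\"older continuous on $\overline{B_{1/4}^+}$ and satisfies $|u|\le1$ there.
\end{Theorem}

The threshold $\frac{n-1}2$ is optimal in the following sense.

\begin{Theorem}\label{sharp}
Let $n\ge6$, $\frac32\le q<\frac{n-1}2$ and $\sigma=\frac23q$.

(a) For each $r_0\in(0,1)$ there are smooth solutions $(u_j,\pi_j,f_j)$ of \eqref{SNS} in $\overline{B_1^+}$, vanishing on $\Gamma$, with
$$\|u_j\|_{L^q}+\|\nabla u_j\|_{L^\sigma}+\|\pi_j\|_{L^q}+\|f_j\|_{L^\infty}\to0,\qquad\sup_{B_{r_0}^+}|u_j|\to\infty.$$

(b) If $n\ge8$, there is a suitable weak solution with $f\in L^\infty$ which is singular at $0$, although
$$r^{q-n}\int_{B_r^+}|u|^q+r^{2\sigma-n}\int_{B_r^+}|\nabla u|^\sigma\to0\quad\text{as }r\to0.$$
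\end{Theorem}

\begin{Remark}
We do not decide the endpoint $q=\frac{n-1}2$ in Theorem \ref{one}, nor in Theorem \ref{main} for $n\ge8$. For $n\le7$ we do not know whether Theorem \ref{main} holds below the threshold. The forces in Theorem \ref{sharp} are small, but are not claimed to vanish.
\end{Remark}

Theorems \ref{main} and \ref{one} are consequences of the next statement, in which $S_t^+=\{|x|=t,\ x_n>0\}$.

\begin{Proposition}\label{key}
Let $n\ge5$, let $q$ be admissible and $M\ge0$. There is $\varepsilon_1=\varepsilon_1(n,q,s,M)>0$ such that, if a suitable weak solution satisfies
$$d_0:=\|\nabla u\|_{L^2(B_1^+)}+\|f\|_{L^s(B_1^+)}\le\varepsilon_1,\qquad\int_0^1\|u\cdot\nu\|_{L^q(S_t^+)}\,dt\le M,$$
then $\|u\|_{W^{2,s}(B_{1/2}^+)}\le C(n,q,s)\,d_0$. For $n\le7$ the second hypothesis is not needed.
\end{Proposition}

\begin{Remark}
For large $n$ the $L^q$ hypothesis is supercritical, and the energy does not control it on smaller balls. So we cannot iterate over scales in proving Proposition \ref{key}. Instead we stay on half balls of radius at least $\frac12$ and approximate $u$ by regular fields produced by Newton's method. The energy of the error is bounded by its flux through a well-chosen half sphere, and this flux turns out to be superquadratic.

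Two ingredients have precedents. Gaining one dimension by choosing good spheres goes back to Frehse-R\r u\v zi\v cka \cite{FR}. It gives the exponent $\frac{n-1}2$ for scalar equations with divergence-free drift; see Kontovourkis \cite{Ko} and Albritton-Dong \cite{AD}, and also Bella-Sch\"affner \cite{BS} for degenerate equations. These scalar arguments use powers of the solution as test functions, which the pressure prevents here. Comparison with a regular solution was used for $\varepsilon$-regularity by Albritton-Barker-Prange \cite{ABP}. The closest scheme to ours is that of Li-Yu \cite{LiYu}, who obtain a quadratic improvement of a relative energy in the interior for $n=5$, rescaling after each step.
\end{Remark}

The same results hold for the steady MHD equations
\begin{equation}\label{SMHD}
({\rm SMHD})\quad\left\{\begin{aligned}
&-\Delta u+\dv(u\otimes u-b\otimes b)+\nabla\pi=f,\\
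&-\Delta b+\dv(b\otimes u-u\otimes b)=0,\\
&\dv u=\dv b=0,
\end{aligned}\right.
\end{equation}
where $(\dv(b\otimes u))_i=\partial_j(b_iu_j)$. We write $U=(u,b)$.

\begin{Definition}
The pair $(U,\pi)$ is a suitable weak solution of \eqref{SMHD} in $B_1^+$ near $\Gamma$ if

(i) $U\in H^1(B_1^+)$, $\pi\in L^{\frac n{n-2}}(B_1^+)$, $f\in L^s(B_1^+)$ and $|u|(|U|^2+|\pi|)\in L^1(B_1^+)$;

(ii) \eqref{SMHD} holds in distributions and $U|_\Gamma=0$;

(iii) for every nonnegative $\phi\in C_c^\infty(B_1)$,
\begin{equation}\label{LEI}
2\int_{B_1^+}|\nabla U|^2\phi\le\int_{B_1^+}\big[|U|^2\Delta\phi+\big((|U|^2+2\pi)u-2(u\cdot b)b\big)\cdot\nabla\phi+2f\cdot u\,\phi\big].
\end{equation}
\end{Definition}

\begin{Theorem}\label{mhd}
Theorems \ref{main}, \ref{haus}, \ref{one} and Proposition \ref{key} hold for suitable weak solutions of \eqref{SMHD}, with conclusions for $U$, after the following changes. The quantity $|u\cdot\nu|$ is replaced by
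$$T(U)=|u\cdot\nu|+\min\{|u|,|b\cdot\nu|\},$$
and $u$ is replaced by $U$ in Theorem \ref{one} and in the definition of $d_0$.
\end{Theorem}

\begin{Remark}
Since $T(U)\le2|u|$, Theorem \ref{mhd} contains the criteria of \cite{LW} that are independent of the magnetic field, now in every dimension $n\ge5$. It is also enough that the two scalars $u\cdot\nu$ and $b\cdot\nu$ be small.
\end{Remark}

Section 2 contains the notation, the linear estimates and a relative energy inequality. In Section 3 we deduce Theorems \ref{main} and \ref{one} from Proposition \ref{key}, which is proved in Section 4. These sections are written for \eqref{SMHD}, so they prove Theorem \ref{mhd}, and \eqref{SNS} is the case $b=0$. Theorem \ref{sharp} is proved in Section 5.

\section{Notations and some technical lemmas}

In Sections 2--4, $(U,\pi)$ is a suitable weak solution of \eqref{SMHD}. The positive constants $C,N,c$ depend only on $n,q,s$, unless indicated, and may change from line to line. We write $\|\cdot\|_{r;A}$ for the norm of $L^r(A)$, and set
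$$q_0=\frac{n-1}2,\qquad a=\frac{n-1}{n-3},\qquad r_*=\frac{n+1}n.$$
Thus $\frac1{q_0}+\frac1a=1$, $a\le2$ and $1<r_*<\frac n{n-1}$. Recall that $W^{2,s}$ embeds in $C^{2-n/s}\cap W^{1,n}$ on half balls.

For a field $W=(w,w')$ with values in $\R^n\times\R^n$, put
\begin{align*}
\cL(W,\varpi)&=-\Delta W+(\nabla\varpi,0),\\
\cN(W)&=\big(\dv(w\otimes w-w'\otimes w'),\ \dv(w'\otimes w-w\otimes w')\big),\\
J(W)&=\tfrac12|W|^2w-(w\cdot w')w',
\end{align*}
and $\cN(V,W)=\cN(V+W)-\cN(V)-\cN(W)$. With $\ff=(f,0)$, the system reads $\cL(U,\pi)+\cN(U)=\ff$. We have
$$|\cN(W)|\le C|W||\nabla W|,\qquad|\cN(V,W)|\le C(|V||\nabla W|+|\nabla V||W|),$$
\begin{equation}\label{T}
|J(W)\cdot\nu|\le T(W)|W|^2,\qquad|T(W)-T(V)|\le2|W-V|.
\end{equation}
If $\dv w=0$, the product rule gives the pointwise identity
\begin{equation}\label{divJ}
\dv J(W)=W\cdot\cN(W)+(w\cdot w')\dv w'.
\end{equation}

Let $X^{k,r}_\rho$ be the space of $W=(w,w')\in W^{k,r}(B_\rho^+)$ with $\dv w=0$ and $W=0$ on $\Gamma\cap B_\rho$. We do not require $\dv w'=0$. For $W\in X^{1,2}_\rho$, the Sobolev inequalities on the half ball and on half spheres give
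\begin{equation}\label{sob}
\|W\|_{\frac{2n}{n-2};B_\rho^+}\le C\|\nabla W\|_{2;B_\rho^+},\qquad\|W\|_{2a;S_t^+}\le C\|\nabla W\|_{2;S_t^+}\quad\text{for a.e. }t<\rho.
\end{equation}
For $g$ supported in $\overline{B_1^+}$, let
$$[g]=\int_0^1\|g\|_{\frac{n-1}{n-2};S_t^+}\,dt.$$
By \eqref{sob} and H\"older's inequality,
\begin{equation}\label{NW}
\|\cN(W)\|_{\frac n{n-1};B_\rho^+}+\big[{\bf 1}_{B_\rho^+}\cN(W)\big]\le C\|\nabla W\|^2_{2;B_\rho^+}.
\end{equation}

The scaling $(U,\pi,f)\mapsto(\lambda U(\lambda x),\lambda^2\pi(\lambda x),\lambda^3f(\lambda x))$ preserves suitability. The corresponding dimensionless quantities are
$$E(r)=r^{4-n}D(r),\quad\text{where }D(r)=\int_{B_r^+}|\nabla U|^2,$$
$$F(r)=r^{3-\frac ns}\|f\|_{s;B_r^+},\qquad K_q(r)=r^{-\frac{n-1}q}\int_0^r\|T(U)\|_{q;S_t^+}\,dt.$$

The first lemma restates the classical pointwise bounds for the Green functions of the Stokes system and of the Laplacian in a half space; see \cite[Section IV.3]{Ga} and \cite[Section 2]{KMT}. We write $I_\alpha g=|x|^{\alpha-n}*g$.

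\begin{Lemma}\label{green}
There are linear operators $\cG,\cP$ such that, for $g\in L^r(B_1^+;\R^{2n})$ with $r>1$, one has $\cG g\in X^{1,r}_1$, $\cL(\cG g,\cP g)=g$ in $B_1^+$, and
$$|\cG g|\le CI_2|g|,\qquad|\nabla\cG g|+|\cP g|\le CI_1|g|.$$
\end{Lemma}

\begin{Lemma}\label{local}
Let $\frac12\le\rho'<\rho\le1$, $\delta=\rho-\rho'$ and $\|V\|_{W^{2,s}(B_\rho^+)}\le1$. Suppose that $H\in X^{1,r_*}_\rho$ and $\varpi\in L^{r_*}(B_\rho^+)$ solve $\cL(H,\varpi)+\cN(V,H)=G\in L^s(B_\rho^+)$. Then
$$\|H\|_{W^{2,s}(B_{\rho'}^+)}+\|\nabla\varpi\|_{s;B_{\rho'}^+}\le C\delta^{-N}\big(\|H\|_{W^{1,r_*}(B_\rho^+)}+\|G\|_{s;B_\rho^+}\big).$$
\end{Lemma}

\pf We use the local regularity theorem for the Stokes system (\cite[Theorem 3.8]{Ka}, \cite[Sections IV.4--IV.5]{Ga}) and for the Laplacian. It states that, if $1<r<\infty$, $H\in X^{1,r}_1$ and $\cL(H,\varpi)\in L^r$, then
$$\|H\|_{W^{2,r}(B_{1/2}^+)}+\|\nabla\varpi\|_{r;B_{1/2}^+}\le C\big(\|\cL(H,\varpi)\|_{r;B_1^+}+\|H\|_{W^{1,r}(B_1^+)}\big),$$
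and likewise in interior balls. By scaling and covering, the same holds for any two concentric half balls, with a constant bounded by a negative power of the gap. For $r_*\le r\le s$,
$$\|\cN(V,H)\|_r\le C\big(\|V\|_\infty\|\nabla H\|_r+\|\nabla V\|_n\|H\|_{\frac{nr}{n-r}}\big)\le C\|H\|_{W^{1,r}}.$$
So $H\in W^{1,r}$ implies $H\in W^{2,r}\subset W^{1,nr/(n-r)}$ on a smaller half ball. A fixed number of such steps reaches $r=s$. \eop

The pressure is nonlocal, so we need to know that the gain of one dimension on spheres survives the operator $I_1$.

\begin{Lemma}\label{riesz}
For $0<\tau\le\frac12$, $\lambda>0$ and $g\ge0$ supported in $\overline{B_1^+}$,
$$\big|\{t\in(\tau,1):\|I_1g\|_{a;S_t^+}>\lambda\}\big|\le C(\tau)\lambda^{-1}[g].$$
\end{Lemma}

\pf The part of $g$ in $B_{\tau/2}$ contributes at most $C(\tau)\|g\|_1\le C(\tau)[g]$ pointwise. We may therefore assume that $g=0$ in $B_{\tau/2}$. For $t,t'\ge\tau/2$ and unit vectors $\omega,\omega'$, we have $|t\omega-t'\omega'|\ge c(\tau)(|t-t'|+|\omega-\omega'|)$. Let $g^*(t,\omega')$ be the one-dimensional maximal function of $t'\mapsto g(t'\omega')$. The kernel $(|t|+h)^{1-n}$ is even, decreasing in $|t|$, and has integral $Ch^{2-n}$. Hence
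$$I_1g(t\omega)\le C(\tau)\int_{\mathbb S^{n-1}}|\omega-\omega'|^{2-n}g^*(t,\omega')\,d\omega'.$$
Put $\beta=\frac{n-1}{n-2}$, so that $\frac1a=\frac1\beta-\frac1{n-1}$. The Hardy-Littlewood-Sobolev inequality on $\mathbb S^{n-1}$ yields $\|I_1g\|_{a;S_t^+}\le C(\tau)\|g^*(t,\cdot)\|_{L^\beta(\mathbb S^{n-1})}$. Since $1<\beta<\infty$, the maximal operator maps $L^1(\R;L^\beta)$ to $L^{1,\infty}(\R;L^\beta)$, by the theorem of Fefferman-Stein \cite{FS}. This is the claim. \eop

We now compare $U$ with a regular field which need not solve the equations exactly.

\begin{Lemma}\label{relative}
Let $V\in X^{2,s}_\rho$ and $P\in W^{1,s}(B_\rho^+)$, and put
\begin{equation}\label{res}
W=U-V,\qquad\varpi=\pi-P,\qquad G=\ff-\cL(V,P)-\cN(V).
\end{equation}
For a.e. $t\in(0,\rho)$ and every constant $\lambda$,
\begin{equation}\label{rel}
\begin{aligned}
\int_{B_t^+}|\nabla W|^2\le{}&\int_{S_t^+}W\cdot\partial_\nu W+\int_{S_t^+}T(W)\big(|W|^2+|\varpi-\lambda|\big)\\
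&+C\int_{B_t^+}\big(|G||W|+|\nabla V||W|^2+|V||W||\nabla W|\big).
\end{aligned}
\end{equation}
\end{Lemma}

\pf Fix $0\le\phi\in C_c^\infty(B_\rho)$. For $Y=(y,y')$ define
$$\Lambda(W,\varpi,G;Y)=\int_{B_\rho^+}\big[\nabla W:\nabla(\phi Y)-\varpi\,y\cdot\nabla\phi-\phi\,G\cdot Y\big].$$
Inequality \eqref{LEI} says that $\Lambda(U,\pi,\ff;U)\le\int J(U)\cdot\nabla\phi$. By bilinearity,
$$\Lambda(U,\pi,\ff;U)=\Lambda(W,\varpi,G;W)+\Lambda(V,P,\ff-G;W)+\Lambda(U,\pi,\ff;V).$$
We may test the equation of $V$ with $\phi W$, since its terms lie in $L^s\subset L^2$. We may test the equation of $U$ with $\phi V\in W_0^{1,n}\cap L^\infty$. Thus the last two terms equal $-\int\phi\,\cN(V)\cdot W$ and $-\int\phi\,\cN(U)\cdot V$.

Every term of the cubic expression $J(U)-J(W)$ has a factor $V$. So this expression belongs to $W^{1,1}$ and vanishes on $\Gamma$. By \eqref{divJ}, its divergence is
$$U\cdot\cN(U)-W\cdot\cN(W)-(w\cdot w')\dv w'.$$
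Integrating by parts, and using $\dv w'=-\dv v'$ where $V=(v,v')$, we obtain
$$\Lambda(W,\varpi,G;W)\le\int J(W)\cdot\nabla\phi-\int\phi\big[W\cdot\cN(V,W)+(w\cdot w')\dv v'\big].$$
All integrands are integrable. Now let $\phi$ be radial and tend to ${\bf 1}_{B_t}$, where $t$ is a Lebesgue point of the surface integrals that occur. Since $\int_{S_t^+}w\cdot\nu=0$, we may replace $\varpi$ by $\varpi-\lambda$. Then \eqref{T} gives \eqref{rel}. \eop

\begin{Remark}
This is our only use of \eqref{LEI}. The local energy inequality is therefore needed only for test functions that are radial about the boundary point under study.
\end{Remark}

\section{Proof of Theorems \ref{main} and \ref{one}}

In this section we take Proposition \ref{key}, in its MHD form, for granted. We begin with a decomposition of the pressure.

\begin{Lemma}\label{press}
Let $\frac12\le\rho'<\rho\le1$, $\delta=\rho-\rho'$ and $d=D(\rho)^{1/2}$. In $B_{\rho'}^+$ we can write $\pi=\pi_1+\pi_2+{\rm const}$, where
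$$\|\pi_1\|_{1;B_{\rho'}^+}+\|\pi_2\|_{2;B_{\rho'}^+}\le C\delta^{-N}\big(d+d\|U\|_{2;B_\rho^+}+\|f\|_{s;B_\rho^+}\big),$$
$$\big|\{t\in(\tau,\rho'):\|\pi_1\|_{a;S_t^+}>\lambda\}\big|\le C(\tau)\lambda^{-1}d^2\qquad(0<\tau\le\tfrac12,\ \lambda>0).$$
\end{Lemma}

\pf Let $g=-{\bf 1}_{B_\rho^+}\cN(U)$ and $\pi_1=\cP g$. The second estimate follows from Lemmas \ref{green}, \ref{riesz} and \eqref{NW}. Since $r_*<\frac n{n-1}$, Lemma \ref{green} also gives
$$\|\cG g\|_{W^{1,r_*}(B_1^+)}+\|\pi_1\|_{r_*;B_1^+}\le C\|g\|_1\le Cd\|U\|_{2;B_\rho^+}.$$
We have $\cL(U-\cG g,\pi-\pi_1)=\ff$ in $B_\rho^+$. Apply Lemma \ref{local} with $V=0$, and let $\pi_2$ be $\pi-\pi_1$ minus its mean over $B_{\rho'}^+$. Poincar\'e's inequality completes the proof. \eop

\begin{Lemma}\label{decay}
There is $\theta\in(0,\frac18)$ with the following property. For every $\eta>0$ there is $\varepsilon_2\in(0,1)$ such that, for $0<r\le1$,
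$$K_{q_0}(r)+F(r)\le\varepsilon_2\quad\Longrightarrow\quad E(\theta r)\le\tfrac12E(r)+\eta.$$
\end{Lemma}

\pf By scaling let $r=1$, and put $d^2=E(1)$. Use Lemma \ref{press} with $\rho=1$ and $\rho'=\frac12$, and let $0<\mu<\theta/2$. By \eqref{sob} and Chebyshev's inequality, there is a set $I\subset(\theta,\frac12)$ with $|I|\le\mu$ such that, for $t\in(\theta,\frac12)\setminus I$,
$$\|T(U)\|_{q_0;S_t^+}\le C\mu^{-1}\varepsilon_2,\qquad\big\||U|^2+|\pi_1|+|\pi_2|\big\|_{a;S_t^+}\le C(\theta)\mu^{-1}(1+d^2).$$
Let $A(t)=\frac12t^{1-n}\int_{S_t^+}|U|^2$. This function is absolutely continuous on $[\theta,\frac12]$, and $t^{n-1}A'(t)=\int_{S_t^+}U\cdot\partial_\nu U$. Lemma \ref{relative} with $V=0$ and $P=0$ gives
\begin{equation}\label{Aprime}
t^{1-n}D(t)\le A'(t)+C(\theta)\varepsilon_2\mu^{-2}(1+d^2)\quad\text{for a.e. }t\in(\theta,\tfrac12)\setminus I.
\end{equation}
The trace inequality gives $\|U\|_{2;S_t^+}\le Cd$ for $t\le\frac12$. Therefore $A(\frac12)\le Cd^2$ and
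$$\int_I|A'|\,dt\le C(\theta)\,d\int_I\|\nabla U\|_{2;S_t^+}\,dt\le C(\theta)\mu^{\frac12}d^2.$$
Integrate \eqref{Aprime} over $(\theta,\frac12)\setminus I$. This set contains at least half of $(\theta,2\theta)$, so the integral of the left side is at least $2^{-n}\theta^{2-n}D(\theta)$. Since $A(\theta)\ge0$, we find
$$E(\theta)\le C\theta^2d^2+C(\theta)\big(\mu^{\frac12}d^2+\varepsilon_2\mu^{-2}(1+d^2)\big).$$
It remains to choose $\theta$, then $\mu$, then $\varepsilon_2$. \eop

\noindent{\bf Proof of Theorem \ref{main}:} In case i), H\"older's inequality gives
$$K_q(r)\le C\Big(r^{q-n}\int_{B_r^+}T(U)^q\Big)^{1/q}.$$
In case ii), put $\sigma_1=\min\{\sigma,\frac{n-1}2\}$ and $q_1=\frac{(n-1)\sigma_1}{n-1-\sigma_1}$. Then $q_1$ is admissible. From $T(U)\le2|u|$ and the Sobolev inequality on half spheres,
$$K_{q_1}(r)\le C\Big(r^{2\sigma-n}\int_{B_r^+}|\nabla u|^\sigma\Big)^{1/\sigma}.$$
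In both cases there is an admissible exponent, again called $q$, for which $\limsup_{r\to0}K_q(r)\le C\varepsilon^c$. Moreover, $K_{q_0}\le CK_q$ and $F(r)\to0$.

Take $\varepsilon_1$ from Proposition \ref{key} with $M=1$, and $\varepsilon_2$ from Lemma \ref{decay} with $\eta=\varepsilon_1^2/16$. If $\varepsilon$ is small, there is $r_1>0$ such that $K_q(r)\le1$ and $K_{q_0}(r)+F(r)\le\varepsilon_2$ for all $r\le r_1$. Hence
$$E(\theta^kr_1)\le2^{-k}E(r_1)+\varepsilon_1^2/8.$$
For large $k$, the radius $r=\theta^kr_1$ satisfies $E(r)^{1/2}+F(r)\le\varepsilon_1$. Proposition \ref{key}, applied at this scale, gives $U\in W^{2,s}(B_{r/2}^+)$. So $0$ is regular. \eop

\noindent{\bf Proof of Theorem \ref{one}:} Let $m=\|U\|_{q;B_1^+}+\|f\|_{s;B_1^+}\le1$. Note that $q>2$ and that the conjugate exponent satisfies $1<q'<a\le2$. Take $\frac12\le\rho''<\rho\le1$, and put $\delta=\rho-\rho''$, $\rho'=\rho-\delta/2$ and $d=D(\rho)^{1/2}$. With the notation of Lemma \ref{press}, let $\Theta=|U|^2+|\pi_1|$. By Chebyshev's inequality we can choose $t\in(\rho'',\rho')$ for which \eqref{rel} holds with $V=0$, and
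$$\|U\|_{q;S_t^+}\le C\delta^{-N}m,\qquad\|\Theta\|_{a;S_t^+}\le C\delta^{-N}d^2,$$
$$\|\nabla U\|_{2;S_t^+}+\|\Theta\|_{1;S_t^+}+\|\pi_2\|_{2;S_t^+}\le C\delta^{-N}(1+d).$$
Interpolation gives $\|\Theta\|_{q';S_t^+}\le C\delta^{-N}(1+d)^{2-c}$ with $0<c<1$. So \eqref{rel} yields
\begin{equation}\label{cacc}
D(\rho'')\le C\delta^{-N}m\,(1+D(\rho))^{1-\frac c2}.
\end{equation}
By Young's inequality, $D(\rho'')\le\frac12D(\rho)+C\delta^{-N}$. The usual iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} gives $D(\frac34)\le C$. Returning to \eqref{cacc}, we get $D(\frac12)\le Cm$. Also $K_q(\frac12)+F(\frac12)\le Cm$. For small $m$, Proposition \ref{key} at scale $\frac12$ gives $\|U\|_{W^{2,s}(B_{1/4}^+)}\le Cm^{1/2}$, which proves the theorem. \eop

\section{Proof of Proposition \ref{key}}

If $n\ge8$, we assume $K_q(1)\le M$ with $q>q_0$. If $n\le7$, we make no such assumption and set $M=0$. For $V\in X^{2,s}_\rho$ and $P\in W^{1,s}(B_\rho^+)$, with $W$ and $G$ as in \eqref{res}, we measure the quality of the approximation by
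$$d(V,P;\rho)=\|\nabla W\|_{2;B_\rho^+}+\|G\|_{s;B_\rho^+}.$$
The following lemma performs one Newton step.

\begin{Lemma}\label{newton}
There is $\eta_0\in(0,1)$ with the following property. Let $\frac12\le\rho_+<\rho\le1$ and $\delta=\rho-\rho_+$. Suppose that $\|V\|_{W^{2,s}(B_\rho^+)}\le\eta_0$ and $d:=d(V,P;\rho)\le1$. Then there are $V_+\in X^{2,s}_{\rho_+}$ and $P_+\in W^{1,s}(B_{\rho_+}^+)$ such that
$$\|V_+-V\|_{W^{2,s}(B_{\rho_+}^+)}\le C\delta^{-N}d,\qquad d(V_+,P_+;\rho_+)\le C(1+M)\delta^{-N}d^{1+c}.$$
\end{Lemma}

\pf {\bf Step 1: the new error is quadratic in a weak norm.} The difference $W$ solves
\begin{equation}\label{Weq}
\cL(W,\varpi)+\cN(V,W)=G-\cN(W)\quad\text{in }B_\rho^+.
\end{equation}
For $g\in L^{\frac n{n-1}}(B_\rho^+)$, extended by zero, let $\mathcal Ag={\bf 1}_{B_\rho^+}\cN(V,\cG g)$. Lemma \ref{green} and the Hardy-Littlewood-Sobolev inequality give
$$\|\nabla\cG g\|_{\frac n{n-2}}+\|\cG g\|_{\frac n{n-3}}\le C\|g\|_{\frac n{n-1}},$$
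and therefore
$$\|\mathcal Ag\|_{\frac n{n-2}}\le C(\|V\|_\infty+\|\nabla V\|_n)\|g\|_{\frac n{n-1}}\le C\eta_0\|g\|_{\frac n{n-1}}.$$
Fix $\eta_0$ so small that $\mathcal A$ has norm at most $\frac12$ on $L^{\frac n{n-1}}(B_\rho^+)$, and solve
$$g+\mathcal Ag=-{\bf 1}_{B_\rho^+}\cN(W).$$
By \eqref{NW}, $\|g\|_{\frac n{n-1}}\le Cd^2$. Since $[\mathcal Ag]\le C\|\mathcal Ag\|_{\frac n{n-2}}$, the equation and \eqref{NW} also give $[g]\le Cd^2$. Put $Z=\cG g$ and $\varpi_+=\cP g$. Then
\begin{equation}\label{Zeq}
\cL(Z,\varpi_+)+\cN(V,Z)=-\cN(W)\quad\text{in }B_\rho^+,
\end{equation}
and, by Lemmas \ref{green} and \ref{riesz},
\begin{equation}\label{weak}
\|Z\|_{W^{1,r_*}(B_\rho^+)}\le Cd^2,\qquad\big|\{t\in(\tfrac12,1):\|\varpi_+\|_{a;S_t^+}>\lambda\}\big|\le C\lambda^{-1}d^2.
\end{equation}

{\bf Step 2: the new approximation.} Let $H=W-Z$ and $\rho'=\rho-\delta/2$. By \eqref{Weq} and \eqref{Zeq},
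$$\cL(H,\varpi-\varpi_+)+\cN(V,H)=G.$$
Lemma \ref{local} gives
\begin{equation}\label{H}
\|H\|_{W^{2,s}(B_{\rho'}^+)}+\|\nabla(\varpi-\varpi_+)\|_{s;B_{\rho'}^+}\le C\delta^{-N}d.
\end{equation}
On $B_{\rho'}^+$ define $V_+=V+H$ and $P_+=P+\varpi-\varpi_+$. Then $U-V_+=Z$ and $\pi-P_+=\varpi_+$, and the new residual is $G_+=-\cN(H)$. Thus
\begin{equation}\label{Gplus}
\|G_+\|_{s;B_{\rho'}^+}\le C\delta^{-N}d^2,\qquad\|V_+\|_{W^{2,s}(B_{\rho'}^+)}\le C\delta^{-N}.
\end{equation}
It remains to estimate $\nabla Z$ in $L^2$. We apply Lemma \ref{relative} to $(V_+,P_+)$ on $B_{\rho'}^+$.

{\bf Step 3: the volume terms.} From $Z=W-H$ and \eqref{H}, we get $\|\nabla Z\|_{2;B_{\rho'}^+}\le C\delta^{-N}d$. Interpolating between the resulting bound in $L^{\frac{2n}{n-2}}$ and the $L^1$ bound in \eqref{weak}, we obtain
$$\|Z\|_{\frac{2n}{n-1};B_{\rho'}^+}\le C\delta^{-N}d^{1+c}.$$
Together with \eqref{Gplus}, which bounds $V_+$ in $L^\infty$ and $\nabla V_+$ in $L^n$, this gives
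\begin{equation}\label{vol}
\int_{B_{\rho'}^+}\big(|G_+||Z|+|\nabla V_+||Z|^2+|V_+||Z||\nabla Z|\big)\le C\delta^{-N}d^{2+c}.
\end{equation}

{\bf Step 4: the flux.} Each of the following bounds fails only on a small fraction of the interval $(\rho_+,\rho')$, provided $C$ is large. So there is $t$ in this interval for which \eqref{sob} and \eqref{rel} hold for $Z$, and
$$\|\nabla Z\|_{2;S_t^+}\le C\delta^{-N}d,\qquad\|Z\|_{2;S_t^+}\le C\delta^{-N}d^{1+c},$$
$$\|Z\|_{1;S_t^+}+\|\varpi_+\|_{a;S_t^+}\le C\delta^{-N}d^2,$$
and also $\|T(U)\|_{q;S_t^+}\le C\delta^{-1}M$ if $n\ge8$. Taking $\lambda=0$, we bound the surface terms in \eqref{rel} by
\begin{equation}\label{surf}
C\delta^{-N}\big(d^{2+c}+d^2\|T(Z)\|_{q_0;S_t^+}\big).
\end{equation}
If $n\le7$, then $q_0\le2a$, and \eqref{sob} gives $\|T(Z)\|_{q_0;S_t^+}\le C\delta^{-N}d$. If $n\ge8$, then by \eqref{T} we have $T(Z)\le2|Z|$ and $T(Z)\le T(U)+2|V_+|$. Since $1<q_0<q$,
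$$\|T(Z)\|_{q_0;S_t^+}\le\|T(Z)\|_{1;S_t^+}^{c}\|T(Z)\|_{q;S_t^+}^{1-c}\le C(1+M)\delta^{-N}d^{2c}.$$
In either case \eqref{vol} and \eqref{surf} yield
$$\int_{B_{\rho_+}^+}|\nabla Z|^2\le C(1+M)\delta^{-N}d^{2+c}.$$
With \eqref{H} and \eqref{Gplus}, this proves the lemma. \eop

\noindent{\bf Proof of Proposition \ref{key}:} Let $\rho_k=\frac12+2^{-k-1}$, $V_0=0$ and $P_0=0$, so that $d(V_0,P_0;\rho_0)=d_0$. As long as its hypotheses hold, Lemma \ref{newton} produces $(V_k,P_k)$ on $B_{\rho_k}^+$. The numbers $d_k=d(V_k,P_k;\rho_k)$ satisfy
$$\|V_{k+1}-V_k\|_{W^{2,s}(B_{\rho_{k+1}}^+)}\le C_12^{Nk}d_k,\qquad d_{k+1}\le C_1(1+M)2^{Nk}d_k^{1+c},$$
with fixed constants $C_1,N,c$. Choose $\Lambda\ge2^{N+1}$ with $\Lambda^c\ge2^N$. Then choose $\varepsilon_1\le1$ such that
$$C_1(1+M)\varepsilon_1^c\le\Lambda^{-1},\qquad2C_1\varepsilon_1\le\eta_0.$$
By induction,
$$d_k\le\Lambda^{-k}d_0,\qquad\|V_k\|_{W^{2,s}(B_{\rho_k}^+)}\le2C_1d_0\le\eta_0.$$
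So the construction never stops, and $V_k$ converges in $W^{2,s}(B_{1/2}^+)$. Since $d_k\to0$ and all the fields vanish on $\Gamma$, the limit is $U$. Hence $\|U\|_{W^{2,s}(B_{1/2}^+)}\le2C_1d_0$. \eop

\section{Sharpness of the exponents}

The notation of this section is independent of that of Sections 2--4. Let $m=n-1\ge5$, and write $x=(x_1,y)$ with $y\in\R^m$. We construct jets parallel to the wall, of width $\delta$ and speed $L\delta^{-2}$, where $L\gg1$. This is the classical boundary-layer scaling of a slender jet. The profile varies over distances of order $L$, so on the unit ball it is enough to solve the equations to high order in $\zeta=x_1/L$. The difficulty is to make all Taylor coefficients decay away from the axis.

For a radial function $w(\eta)$ on $\R^m$, we write
$$\Delta w=w''+\frac{m-1}\eta w',\qquad\cM w=\eta^{1-m}\int_0^\eta\xi^{m-1}w(\xi)\,d\xi.$$
For $W=W(\eta,\zeta)$, the transverse velocity and the boundary-layer operator are
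$$R=-\cM W_\zeta,\qquad\cB(W)=WW_\zeta+RW_\eta-\Delta W.$$

\begin{Lemma}\label{profile}
For every $K\ge1$ there is $W^0=\sum_{k=0}^Kw_k(\eta)\zeta^k$, with smooth radial coefficients, such that $\cB(W^0)$ is divisible by $\zeta^K$, $w_0(0)>0$, and
$$|w_k^{(j)}(\eta)|\le C(1+\eta)^{2-m-j},\qquad j=0,1,2.$$
\end{Lemma}

\pf With $\psi_j=\int_0^\eta\xi^{m-1}w_j\,d\xi$, we have to solve
\begin{equation}\label{sys}
\Delta w_k=\sum_{i+j=k}(j+1)\big(w_iw_{j+1}-\eta^{1-m}\psi_{j+1}w_i'\big),\qquad0\le k<K.
\end{equation}

{\bf Step 1: the core.} Take a smooth positive radial $w_0$ that equals $\eta^{2-m}$ for $\eta\ge1$. The term $i=0$ in \eqref{sys} is $(k+1)\eta^{1-m}w_0^2(\psi_{k+1}/w_0)'$. Let $S_k$ be $\Delta w_k$ minus the terms with $i\ge1$; it involves only $w_0,\dots,w_k$. Then \eqref{sys} is solved recursively by
$$\psi_{k+1}=\frac{w_0}{k+1}\int_0^\eta\xi^{m-1}\frac{S_k}{w_0^2}\,d\xi,\qquad w_{k+1}=\eta^{1-m}\psi_{k+1}',$$
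and all the $w_k$ are smooth radial functions.

We claim that $\psi_k=O(\eta^{(m-4)k+1})$ as $\eta\to\infty$ for $k\ge1$, and that each derivative gains a factor $\eta^{-1}$. This is clear for $k=1$, since $S_0=0$ for $\eta\ge1$. If it holds up to $k$, then $S_k=O(\eta^{(m-4)k-m-1})$, and the formula gives it for $k+1$.

System \eqref{sys} is invariant under
$$w_k\mapsto w_k^\lambda(\eta)=\lambda^{m-2-(m-4)k}w_k(\lambda\eta).$$
For $\lambda\ge1$ we have $w_0^\lambda=\eta^{2-m}$ on $[1,\infty)$. By the claim, $\psi_k^\lambda=O(\lambda^{-1})$ in $C^2[1,2]$ for $k\ge1$.

{\bf Step 2: the tail.} We keep $w_k^\lambda$ on $[0,1]$ and continue it differently on $[1,\infty)$, using the top coefficient as a control. On $[1,\infty)$ we set
$$w_K=\chi w_K^\lambda+\sum_{l=0}^{K-1}\alpha_lh_l.$$
Here $\chi$ is smooth, equals $1$ near $\eta=1$ and vanishes for $\eta\ge2$, and the functions $h_l\in C_c^\infty(2,3)$ are chosen below. The unknowns are $\alpha\in\R^K$ and
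$$\varphi_0=w_0-\eta^{2-m},\qquad\varphi_k=w_k\quad(1\le k<K).$$
Let $\mathcal X\subset C^2[1,\infty)$ and $\mathcal Y\subset C[1,\infty)$ be the Banach spaces with norms
$$\sup\big(\eta^{m-2}|\varphi|+\eta^{m-1}|\varphi'|+\eta^{2m-4}|\Delta\varphi|\big)\qquad\text{and}\qquad\sup\eta^{2m-4}|S|.$$
Consider \eqref{sys} with $\psi_j=\psi_j^\lambda(1)+\int_1^\eta\xi^{m-1}w_j$, together with the Cauchy conditions that match $w_k$ to $w_k^\lambda$ at $\eta=1$ for $k<K$. This is an equation for a continuous polynomial map
$$\mathcal X^K\times\R^K\to(\mathcal Y\times\R^2)^K.$$
The map depends polynomially on the Cauchy data of the $\varphi_k$, on $\psi_j^\lambda(1)$ for $j\ge1$, and on $\chi w_K^\lambda\in C[1,2]$. These parameters are $O(\lambda^{-1})$. When they vanish, $(\varphi,\alpha)=0$ is a solution, and the derivative of the map at this point is
\begin{equation}\label{lin}
(\varphi,\alpha)\mapsto\big(\Delta\varphi_k-(k+1)\cT\varphi_{k+1},\ \varphi_k(1),\ \varphi_k'(1)\big)_{0\le k<K},
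\end{equation}
where $\varphi_K=\sum\alpha_lh_l$ and
$$\cT\varphi=\eta^{2-m}\varphi+(m-2)\eta^{2-2m}\int_1^\eta\xi^{m-1}\varphi\,d\xi.$$

We show that \eqref{lin} is bijective for a suitable choice of the $h_l$. Given a right-hand side and $\alpha$, solve the Cauchy problems in the order $k=K-1,\dots,0$ by the formula
$$\varphi(\eta)=\varphi(1)+\varphi'(1)\frac{1-\eta^{2-m}}{m-2}+\frac1{m-2}\int_1^\eta(\xi-\xi^{m-1}\eta^{2-m})\Delta\varphi(\xi)\,d\xi.$$
If $\varphi_{k+1}$ is bounded, then $\Delta\varphi_k=O(\eta^{2-m})$. As $m>4$, the function $\varphi_k$ then has a finite limit at infinity. If $\varphi_{k+1}\in\mathcal X$, then $\Delta\varphi_k\in\mathcal Y$ and $\varphi_k'=O(\eta^{1-m})$. Hence all the $\varphi_k$ lie in $\mathcal X$ exactly when all the limits $\varphi_k(\infty)$ vanish.

These limits are affine functions of $\alpha$. To find the linear part, take the right-hand side to be zero. Then $\varphi_k(\infty)=\frac1{m-2}\int_1^\infty\eta\Delta\varphi_k$. Fubini's theorem gives
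\begin{align*}
\int_1^\infty\eta^e\,\cT\varphi_j&=\Big(1+\frac{m-2}{2m-3-e}\Big)\int_1^\infty\eta^{e+2-m}\varphi_j&&(e\le1),\\
\int_1^\infty\eta^e\varphi_j&=\frac1{m-2}\Big(\frac1{-e-1}-\frac1{m-3-e}\Big)\int_1^\infty\eta^{e+2}\Delta\varphi_j&&(e\le3-m).
\end{align*}
Both coefficients are positive. Using the two identities alternately, we find
$$\varphi_k(\infty)=c_k\int_1^\infty\eta^{3-m-(m-4)(K-1-k)}\varphi_K\,d\eta,\qquad c_k>0.$$
These $K$ powers are distinct, so we can choose the $h_l$ to make $\varphi_k(\infty)=\alpha_k$. Thus \eqref{lin} is an isomorphism.

For large $\lambda$, the implicit function theorem now provides a solution on $[1,\infty)$. It agrees with $(w_k^\lambda)$ near $\eta=1$, by uniqueness for ordinary differential equations. So the glued functions are smooth. The required decay follows from $\varphi_k\in\mathcal X$, since $2m-4\ge m$. \eop

\noindent{\bf Proof of Theorem \ref{sharp}:} Fix $\gamma$ with $2<\gamma<\min\{3,m/q\}$. Then $\gamma q<m$, $(\gamma+1)\sigma<m$ and $\gamma<m-2$. For small $\delta>0$ put
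$$L=\delta^{-(\gamma-2)/2},\qquad\kappa=\delta/L.$$
Fix $K$ with $(K-2)(\gamma-2)\ge8$. We then have
\begin{equation}\label{param}
L\delta^{\gamma-2}=L^{-1},\qquad L^{1-K}\delta^{-4}\le L^{-1}.
\end{equation}
Constants below do not depend on $\delta$. All profiles are polynomials in $\zeta$, and the bounds stated for them hold for $|\zeta|\le1$ and for all their $\zeta$-derivatives.

{\bf Step 1: a corrector.} Take $W^0$ from Lemma \ref{profile}, and set
$$R^0=-\cM W^0_\zeta,\qquad P^0=-W^0_\zeta-\tfrac12(R^0)^2+\int_\eta^\infty W^0R^0_\zeta\,d\xi.$$
Then $|R^0|\le C\eta(1+\eta)^{2-m}$ and $|P^0|\le C(1+\eta)^{2-m}$. We define $W^1=\sum_{k<K}w_k^1(\eta)\zeta^k$ and $R^1=-\cM W^1_\zeta$ by $w_k^1(0)=0$ and
\begin{equation}\label{corr}
(W^0W^1)_\zeta+R^0W^1_\eta+R^1W^0_\eta-\Delta W^1=W^0_{\zeta\zeta}-P^0_\zeta\pmod{\zeta^K}.
\end{equation}
After radial integration this is a linear Volterra system. It has a global solution, whose coefficients are smooth radial functions. Let
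$$\omega(\eta)=\max_k\sup_{\xi\le\eta}\big(|w_k^1(\xi)|+\xi|(w_k^1)'(\xi)|\big).$$
Equation \eqref{corr} gives $|\Delta w_k^1|\le C(1+\eta)^{2-m}(1+\omega)$, and therefore
$$\omega(\eta)\le C\int_0^\eta(1+\xi)^{3-m}(1+\omega(\xi))\,d\xi.$$
Since $m>4$, Gronwall's inequality shows that $\omega$ is bounded. It follows that
$$|W^1|+\eta|W^1_\eta|+\eta^2|W^1_{\eta\eta}|\le C,\qquad|R^1|\le C\eta.$$

{\bf Step 2: the jet.} Put $W=W^0+\kappa^2W^1$, $R=R^0+\kappa^2R^1$ and
$$P=-W_\zeta-\tfrac12R^2+\int_0^\infty W^0R^0_\zeta\,d\xi-\int_0^\eta(WR_\zeta-\kappa^2R_{\zeta\zeta})\,d\xi.$$
On the cylinder $|x_1|\le1$, $|y|\le1$, with $\eta=|y|/\delta$ and $\zeta=x_1/L$, define the smooth fields
$$u=L\delta^{-2}We_1+\delta^{-1}R\frac y{|y|},\qquad\pi=\delta^{-2}P.$$
Then $\dv u=0$. The transverse component of $f:=-\Delta u+u\cdot\nabla u+\nabla\pi$ is
$$\delta^{-3}\big(W_{\zeta\eta}-\kappa^2R_{\zeta\zeta}+WR_\zeta+RR_\eta+P_\eta\big)=0,$$
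and its axial component is
$$L\delta^{-4}\big(\cB(W)-\kappa^2W_{\zeta\zeta}+\kappa^2P_\zeta\big).$$
On the cylinder we have $\kappa\eta\le1$, so the bounds of Step 1 give $P-P^0=O(\kappa^2)$. By Lemma \ref{profile} and \eqref{corr}, the last bracket is $O(|\zeta|^K+\kappa^4)$. Hence, by \eqref{param},
$$|f|\le C(L^{1-K}\delta^{-4}+L^{-3})\le CL^{-1}.$$

Let $h(x)=\int_0^1\tau^{m-1}u_1(x_1,\tau y)\,d\tau$, so that $u=(\dv_y(hy),-y\,\partial_1h)$. We use $(1+\eta)^{2-m-j}\le\eta^{-\gamma-j}$ and \eqref{param}, first for $u_1$ and its $x_1$-derivatives, and then for $h$. This gives
\begin{equation}\label{jet}
|\nabla^ju|+|\nabla^jh|\le CL^{-1}|y|^{-\gamma-j}\quad(j=0,1,2),\qquad|\pi|\le CL^{-1}|y|^{-\gamma}.
\end{equation}
On the other hand, $u_1(0)=L\delta^{-2}w_0(0)\to\infty$ as $\delta\to0$.

{\bf Step 3: localization.} Given $0<r<\frac14$, take a smooth cutoff $\chi(y)$ supported in $|y|<r$ and equal to $1$ for $|y|\le r/2$. Set
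$$\tilde u=\chi u+h\,(y\cdot\nabla\chi)e_1,\qquad\tilde\pi=\chi\pi.$$
Then $\dv\tilde u=0$. In the region $r/2\le|y|\le r$, all the quantities in \eqref{jet} are at most $C(r)L^{-1}$. So is $\nabla\pi=f+\Delta u-u\cdot\nabla u$. Therefore $(\tilde u,\tilde\pi)$ solves \eqref{SNS} with a force $\tilde f$ supported in $|y|\le r$. By \eqref{jet} and the choice of $\gamma$,
$$\|\tilde u\|_{L^q}+\|\nabla\tilde u\|_{L^\sigma}+\|\tilde\pi\|_{L^q}+\|\tilde f\|_{L^\infty}\le C(r)L^{-1}\to0.$$
Translate this solution by $3re_n$, extend it by zero, and restrict it to $B_1^+$. It is now supported in $2r\le x_n\le4r$, and its value at $3re_n$ tends to infinity. Taking $r=r_0/5$ proves (a).

For (b) we have $\frac{n-1}2>3$. By H\"older's inequality we may assume $q\ge3$, so that $\sigma\ge2$. Perform the construction with $r_j=4^{-j-1}$, $j\ge1$. Choose $\delta_j$ so small that
$$\|u_j\|_{L^q}+\|\nabla u_j\|_{L^\sigma}+\|\pi_j\|_{L^q}+\|f_j\|_{L^\infty}\le r_j^n,\qquad|u_j(3r_je_n)|\ge j.$$
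The supports are disjoint, so the partial sums are smooth solutions and satisfy the local energy equality. The velocities converge in $H^1\cap L^3$, the pressures in $L^3$, and the forces in $L^\infty$. The limit is thus a suitable weak solution, and it is unbounded near $0$. Finally, $B_r^+$ meets only those supports for which $2r_j<r$. Hence
$$\|u\|_{L^q(B_r^+)}+\|\nabla u\|_{L^\sigma(B_r^+)}\le Cr^n,$$
which proves (b). \eop

\end{document}
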